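\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\cj}{\mathcal J}
\newcommand{\ch}{\mathcal H}
\newcommand{\cd}{\mathcal D}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}

\begin{document}

\title[Dnoidal waves of the Benney system]{On the stability of the dnoidal waves for the Benney system: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the dnoidal traveling waves of the Benney system for short and long waves. The main theorem of Hakkaev, Stanislavova and Stefanov \cite{HSS} asserts that all of these waves, of any speed $c\neq 0$, are spectrally stable under co-periodic perturbations. We give a short proof for every $c>0$ and all values of the other parameters, by writing the constrained linearized energy as a sum of four squares. Only the profile equation and integration by parts are needed. There is no index theory, no spectral theory of Hill operators and no evaluation of elliptic integrals.

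The restriction on $c$ cannot be removed: for every $c<0$, we exhibit unstable dnoidal waves that satisfy all the hypotheses of \cite{HSS}.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the Benney system
\begin{equation}\label{benney}
\begin{cases}
iu_t+u_{xx}=uv+\beta|u|^2u,\\
v_t=(|u|^2)_x,
\end{cases}
\end{equation}
with periodic boundary conditions on $[-T,T]$ and $\beta\in\mathbb R$. It describes the resonance between a short wave with complex envelope $u$ and a real long wave $v$, see \cite{Ben}.

Angulo, Corcho and Hakkaev \cite{ACH} developed the periodic Cauchy theory for \eqref{benney} and constructed dnoidal waves of speed $c>0$. Using the Grillakis--Shatah--Strauss method, they proved orbital stability for $\beta\leq 0$, and for $\beta>0$ under a further condition. Hakkaev, Stanislavova and Stefanov \cite{HSS} then addressed spectral stability for the whole family. Their proof rests on the Hamiltonian instability index. It requires the low eigenvalues of two Lam\'e operators, the generalized kernel of the linearization, and the sign of $\dpr{L^{-1}\vp}{\vp}$. Here $\vp$ is the profile and $L$, defined in \eqref{L} below, is the operator $L_+$ of the cubic NLS. The sign is found from a Green's function and the graph of a combination of elliptic integrals.

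The index can be avoided by a standard energy argument, provided one knows that
\begin{equation}\label{pos}
\dpr{Lf}{f}\geq 0\qquad\text{whenever } f\perp\vp.
\end{equation}
Hakkaev and Stefanov \cite{HS} proceed in this way for the Schr\"odinger--KdV system, and Section \ref{sec:stable} follows the same scheme. The difficulty, however, lies in \eqref{pos}. This inequality is known, and it underlies the stability of the dnoidal waves of NLS \cite{Ang}. It is usually obtained, as in \cite{HS}, from Weinstein's lemma \cite{Wei}, which again calls for the spectrum of $L$ and the sign of $\dpr{L^{-1}\vp}{\vp}$. It also follows from the variational characterization of $\vp$ by Gustafson, Le Coz and Tsai \cite{GLT}. That route uses compactness, a classification of the critical points, Sturm--Liouville theory and the monotonicity of a product of elliptic integrals.

Our contribution is the identity \eqref{sos}, which proves \eqref{pos} in a few lines and without any of these tools. We are not aware of an earlier appearance of it, but two precedents should be mentioned. Our substitution $\vp f=h'$ corresponds to the first order factorization used for NLS solitons by Chang, Gustafson, Nakanishi and Tsai \cite{CGNT}. Sums of squares were used by Gallay and Pelinovsky \cite{GP} for a higher order functional at the periodic waves of the defocusing NLS. No result from the papers above is used in our proofs.

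\subsection{Periodic traveling waves}
Fix $\omega\in\mathbb R$, $c\neq0$, $\beta<\frac1c$, $\sigma>0$ and $\ka\in(0,1)$. With $K$ the complete elliptic integral of the first kind, put
\begin{equation}\label{dn}
\mu=2\Big(\frac1c-\beta\Big)>0,\qquad
\alpha=\sqrt{\frac{\sigma}{2-\ka^2}},\qquad
T=\frac{K(\ka)}{\alpha},\qquad
\vp(x)=\frac{2\alpha}{\sqrt\mu}\dn(\alpha x,\ka).
\end{equation}
Since $\dn''=(2-\ka^2)\dn-2\dn^3$, the profile satisfies
\begin{equation}\label{ode}
\vp''=\sigma\vp-\frac\mu2\vp^3.
\end{equation}
Moreover, $\vp$ is positive and $2T$-periodic. As $\dn'=-\ka^2\sn\cn$, the zeros of $\vp'$ are simple and are exactly the points of $T\mathbb Z$. The stability proof uses nothing else about $\vp$.

The ansatz
\begin{equation}\label{wave}
u=e^{i\omega t}e^{i\frac c2(x-ct)}\vp(x-ct),\qquad v=\psi(x-ct),\qquad
\psi=-\frac{\vp^2}{c}+\sigma+\frac{c^2}{4}-\omega,
\end{equation}
reduces \eqref{benney} to $\vp''=(\omega-\frac{c^2}{4}+\psi)\vp+\beta\vp^3$ and $-c\psi'=(\vp^2)'$. The first equation is \eqref{ode} and the second is clear. Thus \eqref{wave} is a solution, called a dnoidal wave. It is $2T$-periodic in $x$ when
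\begin{equation}\label{per}
cT=c\,\frac{K(\ka)\sqrt{2-\ka^2}}{\sqrt\sigma}\in2\pi\mathbb Z.
\end{equation}

\subsection{Linearized equations}
In \eqref{wave}, replace $\vp$ by $\vp+P+iQ$ and $\psi$ by $\psi+V$, where $P,V,Q$ are real functions of $(t,x-ct)$. To first order, $\vec z=(P,V,Q)$ obeys $\vec z_t=\cj\ch\vec z$, with
$$
\cj=\begin{pmatrix}0&0&1\\0&2\partial_x&0\\-1&0&0\end{pmatrix},\qquad
\ch=\begin{pmatrix}L_1&\vp&0\\ \vp&\frac c2&0\\0&0&L_2\end{pmatrix},\qquad
\begin{aligned}
L_1&=-\partial_x^2+\sigma+\big(3\beta-\tfrac1c\big)\vp^2,\\
L_2&=-\partial_x^2+\sigma+\big(\beta-\tfrac1c\big)\vp^2.
\end{aligned}
$$
In components, the eigenvalue problem $\cj\ch\vec z=\la\vec z$ reads
\begin{equation}\label{ev}
\la P=L_2Q,\qquad \la V=(2\vp P+cV)',\qquad \la Q=-L_1P-\vp V.
\end{equation}
From now on, all function spaces consist of complex valued $2T$-periodic functions. Integrals without limits are over a period, $\dpr fg=\int f\bar g$, and $\|\cdot\|$ is the $L^2$ norm. We write $\cd=H^2\times H^1\times H^2$. The notion of stability is that of \cite{HSS}.

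\begin{definition}
The wave \eqref{wave} is spectrally stable if, for each $\la$ with $\Re\la>0$, the only solution of \eqref{ev} in $\cd$ is $\vec z=0$. Otherwise it is spectrally unstable.
\end{definition}

\subsection{Main results}
We begin with the stability theorem.

\begin{theorem}[Stability for positive speeds]\label{thm:stable}
Let $c>0$. For all $\omega\in\mathbb R$, $\beta<\frac1c$, $\sigma>0$ and $\ka\in(0,1)$, every eigenvalue of \eqref{ev} lies on the imaginary axis. In particular, all the periodic dnoidal waves \eqref{wave}, \eqref{per} of speed $c$ are spectrally stable.
\end{theorem}

Theorem 1 of \cite{HSS} asserts stability for $c<0$ as well. That part of the statement is false.

\begin{theorem}[Unstable waves of negative speed]\label{thm:unstable}
Let $c<0$, $\frac2c<\beta<\frac1c$ and $\omega\in\mathbb R$. Choose
$$
\sigma=\frac{c^2(2-\ka^2)K(\ka)^2}{4\pi^2},
$$
so that $cT=-2\pi$ and \eqref{per} holds. Then the dnoidal wave \eqref{wave} is spectrally unstable for all sufficiently small $\ka>0$.
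\end{theorem}

\noindent{\bf Remark:} For a given speed $c$, the assertion of \cite[Theorem 1]{HSS} therefore holds if and only if $c>0$. The proof there uses $c>0$ tacitly, in the computation of the Morse index of $\ch$ \cite[Proposition 4]{HSS}. For $c<0$ that index is infinite, because the form of $\ch$ is negative on all nonzero vectors $(0,V,0)$. We do not classify the remaining waves of negative speed, and we do not discuss the separate result of \cite{HSS} on snoidal waves.

\medskip
In Section \ref{sec:prelim} we prove \eqref{pos}. Theorem \ref{thm:stable} follows in Section \ref{sec:stable}. Section \ref{sec:unstable} contains the proof of Theorem \ref{thm:unstable}, and is not needed for the stability result.

\section{Preliminaries}\label{sec:prelim}

\subsection{Jacobi's identity}
We shall use the following classical identity twice.

\begin{lemma}\label{jacobi}
Let $y$ be smooth, real and $2T$-periodic, with only simple zeros, if any. Let $f\in C^1$ be $2T$-periodic and vanish at the zeros of $y$. Then
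$$
\Big\|f'-\frac{y'}{y}f\Big\|^2=\int\Big(|f'|^2+\frac{y''}{y}|f|^2\Big).
$$
\end{lemma}

\begin{proof}
The quotient $f/y$ is bounded, so both integrands are bounded. Away from the zeros of $y$, they differ by the derivative of $\frac{y'}{y}|f|^2$. This function is periodic and tends to $0$ at each zero of $y$, so its derivative has integral zero.
\end{proof}

Set $w=\vp'/\vp$. By \eqref{ode}, $L_2=-\partial_x^2+\vp''/\vp$. Taking $y=\vp$ in the lemma, we get
\begin{equation}\label{L2}
L_2\vp=0,\qquad \dpr{L_2f}{f}=\|f'-wf\|^2\quad\text{for all } f\in H^2.
\end{equation}

\subsection{The operator $L$}
Define
\begin{equation}\label{L}
L=-\partial_x^2+\sigma-\frac{3\mu}{2}\vp^2=L_2-\mu\vp^2=L_1-\frac2c\vp^2.
\end{equation}

\begin{proposition}\label{prop}
If $f\in H^2$ and $\dpr f\vp=0$, then $\dpr{Lf}{f}\geq0$.
\end{proposition}

\begin{proof}
Differentiating \eqref{ode} gives $L\vp'=0$. Also $\dpr{\vp'}{\vp}=0$, so adding a multiple of $\vp'$ to $f$ changes neither the hypothesis nor $\dpr{Lf}{f}$. Since $\vp\vp'<0$ on $(0,T)$, we may thus assume that $\int_0^T\vp f=0$. Then
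$$
h(x)=\int_0^x\vp f
$$
is $2T$-periodic and vanishes on $T\mathbb Z$, which is the set of zeros of $w$. These zeros are simple. Differentiating $w'+w^2=\sigma-\frac\mu2\vp^2$ gives $w''=-(2w'+\mu\vp^2)w$. Hence Lemma \ref{jacobi}, now with $y=w$, yields
\begin{equation}\label{sq1}
\Big\|h'-\frac{w'}{w}h\Big\|^2=\|h'\|^2-\int(2w'+\mu\vp^2)|h|^2.
\end{equation}
Next, let $g=f'-wf$. From $h'=\vp f$ we get $\vp g=h''-2wh'$, and an integration by parts gives $\Re\dpr{g}{\vp h}=-\|h'\|^2+\int w'|h|^2$. Therefore
\begin{equation}\label{sq2}
\|g+\mu\vp h\|^2=\|g\|^2-2\mu\|h'\|^2+\mu\int(2w'+\mu\vp^2)|h|^2.
\end{equation}
By \eqref{L2} and \eqref{L}, $\dpr{Lf}{f}=\|g\|^2-\mu\|h'\|^2$. Adding $\mu$ times \eqref{sq1} to \eqref{sq2}, we conclude that
\begin{equation}\label{sos}
\dpr{Lf}{f}=\|f'-wf+\mu\vp h\|^2+\mu\Big\|h'-\frac{w'}{w}h\Big\|^2.
\end{equation}
The right-hand side is nonnegative because $\mu>0$.
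\end{proof}

\section{Stability analysis of the waves}

\subsection{Positive speeds: proof of Theorem \ref{thm:stable}}\label{sec:stable}
Let $\vec z=(P,V,Q)\in\cd$ solve \eqref{ev} with $\Re\la\neq0$. Then $\la\dpr P\vp=\dpr{Q}{L_2\vp}=0$, so $P\perp\vp$. The operator $\ch$ is symmetric, and $\ch\vec z$ belongs to $L^2\times H^1\times L^2$, where $\cj$ is skew-symmetric. Hence
$$
(\Re\la)\dpr{\ch\vec z}{\vec z}=\Re\dpr{\cj\ch\vec z}{\ch\vec z}=0.
$$
Completing the square in $V$, as in \cite{HSS}, and using \eqref{L2} and \eqref{L}, we find
$$
0=\dpr{\ch\vec z}{\vec z}=\dpr{LP}{P}+\frac c2\Big\|V+\frac2c\vp P\Big\|^2+\|Q'-wQ\|^2.
$$
By Proposition \ref{prop} and $c>0$, all three terms are nonnegative, so all three vanish. The last one shows that $Q$ is a multiple of $\vp$. Thus $\la P=L_2Q=0$, and $P=0$. The middle term now gives $V=0$. Finally $\la Q=-L_1P-\vp V=0$, so $\vec z=0$. \qed

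\subsection{Negative speeds: proof of Theorem \ref{thm:unstable}}\label{sec:unstable}
The half-period $T=2\pi/|c|$ does not depend on $\ka$, and \eqref{dn} makes sense at $\ka=0$. Write $A_\ka=\cj\ch$ for $0\leq\ka<1$. We find an unstable eigenvalue of $A_0$ and then show that it persists.

Put $k=c/2$, so that $e^{ikx}$ is $2T$-periodic. Since $1<c\beta<2$, there is $\theta>0$ with $1+\theta^2=(c\beta-1)^{-1}$. At $\ka=0$ we have $\sigma=k^2/2$, the profile is a constant $\vp_0>0$, and
$$
\vp_0^2=\frac{k^2}{\mu}=-k^3(1+\theta^2),\qquad L_2=-\partial_x^2,\qquad L_1=-\partial_x^2-k^2(2+\theta^2).
$$
Take
$$
\la_0=k^2(\theta+i),\qquad
\vec z_0=(P,V,Q)=\Big(1,\ \frac{2k^2}{\vp_0}(1-i\theta),\ \theta+i\Big)e^{ikx}.
$$
Then $\Re\la_0>0$, and \eqref{ev} holds:
\begin{align*}
L_2Q&=k^2(\theta+i)e^{ikx}=\la_0P,\\
(2\vp_0P+cV)'&=\frac{2ik^4}{\vp_0}(1-i\theta)^2e^{ikx}=\la_0V,\\
-L_1P-\vp_0V&=k^2(\theta+i)^2e^{ikx}=\la_0Q.
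\end{align*}

Persistence follows by the usual Riesz projection argument. Regard $A_\ka$ as a bounded operator from $\cd$ to $(L^2)^3$. As $\ka\to0$, we have $\vp\to\vp_0$ in $C^1$, so $A_\ka\to A_0$ in norm. Let $S(P,V,Q)=(-Q'',cV',P'')$. By Fourier series, $S-1$ is an isomorphism from $\cd$ onto $(L^2)^3$, and $A_\ka-\la$ differs from it by a compact operator. By the Fredholm alternative, $A_\ka-\la$ is invertible unless $\la$ is an eigenvalue of $A_\ka$.

The operator $A_0$ has only countably many eigenvalues, at most three for each Fourier mode. Choose a circle $\Gamma\subset\{\Re\la>0\}$, centered at $\la_0$, that avoids them. By the Neumann series, $(\la-A_\ka)^{-1}$ exists on $\Gamma$ for small $\ka$ and converges there uniformly to $(\la-A_0)^{-1}$. Consequently,
$$
\lim_{\ka\to0}\oint_\Gamma(\la-A_\ka)^{-1}\vec z_0\,d\la=\oint_\Gamma\frac{\vec z_0}{\la-\la_0}\,d\la=2\pi i\,\vec z_0\neq0.
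$$
If $A_\ka$ had no eigenvalue inside $\Gamma$, the integral on the left would vanish by Cauchy's theorem. Hence, for all small $\ka>0$, the operator $A_\ka$ has an eigenvalue with positive real part. \qed

\end{document}
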